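\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newenvironment{pf}{{\noindent \bf Proof:}}{{\hfill$\Box$}\par\medskip}

\begin{document}

\title{\bf Hardness and Approximation of\\ Strong Subgraph $k$-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun, Gutin, Yeo and Zhang (2018) introduced the strong subgraph $k$-connectivity $\kappa_k(D)$ of a digraph $D$. They proved that its local version is NP-complete and conjectured that so is deciding whether $\kappa_k(D)\ge \ell$, for all fixed $k,\ell\ge 2$. We prove the conjecture in a stronger form: for every fixed $k\ge 2$, it is NP-hard to distinguish $\kappa_k(D)=1$ from $\kappa_k(D)=\Omega(\log n)$, even for Eulerian digraphs of order $n$. We also determine two approximation exponents. Both $\kappa_k(D)$ with $k\le n/2$ in the input, and the local parameter with any fixed $k\ge2$, can be approximated within $n^{1/2+o(1)}$, but not within $n^{1/2-\varepsilon}$ unless P$=$NP. The first algorithm comes from a nearly sharp lower bound on $\kappa_k(D)$ in terms of vertex connectivity.
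\end{abstract}

\section{Introduction}\label{sec:intro}

By Menger's theorem, the connectivity of a graph\footnote{Terminology not defined here follows \cite{BG}. Digraphs have no loops or parallel arcs, and paths and cycles are directed.} counts the internally disjoint paths available between any two vertices. Hager \cite{Hager} replaced the two vertices by $k$ vertices and the paths by trees. Sun, Gutin, Yeo and Zhang \cite{SGYZ} proposed the following directed analog. Let $D$ be a digraph of order $n$ and let $S\subseteq V(D)$ with $|S|\ge2$. Strong subgraphs containing $S$ are {\em internally disjoint} if no two of them share an arc or a vertex outside $S$. The largest number of such subgraphs is denoted by $\kappa_S(D)$, and the {\em strong subgraph $k$-connectivity} of $D$ is
$$\kappa_k(D)=\min\{\kappa_S(D)\mid S\subseteq V(D),\ |S|=k\}.$$
Thus $\kappa_k(D)\ge1$ exactly when $D$ is strong. We call $D$ {\em $d$-strong} if $n>d$ and deleting fewer than $d$ vertices always leaves a strong digraph. The largest such $d$ is denoted by $\kappa(D)$.

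The main intractability result of \cite{SGYZ} says that deciding whether $\kappa_S(D)\ge\ell$ for a given $k$-set $S$ is NP-complete for all fixed $k,\ell\ge2$. Sun, Gutin and Zhang \cite{SGZ} extended it to Eulerian digraphs. They also showed that, when $|S|$ is unbounded, $\kappa_S(D)$ has no $o(\log n)$-approximation unless P$=$NP, even for symmetric digraphs. See \cite{Sun} for a survey. These results concern one prescribed set $S$. It was conjectured in \cite{SGYZ} (see also \cite[Conjecture~1]{SGsurvey}) that the global problem of deciding whether $\kappa_k(D)\ge \ell$ is also NP-complete for all fixed $k,\ell\ge2$. We know of no earlier proof of any case.

In Theorem~\ref{thm:main} we prove the whole conjecture, even for Eulerian digraphs and with a gap: it is NP-hard to distinguish $\kappa_k(D)=1$ from $\kappa_k(D)\ge\max\{\ell,\frac1{48}\log n\}$. The closest earlier work is that of Thomassen \cite{Thom}, who showed that {\sc Directed 2-Linkage} remains NP-complete in $d$-strong digraphs for every fixed $d$. The idea of raising the connectivity of an instance without creating a linkage is his, and Lemma~\ref{lem:double} is a version of it. High connectivity alone does not give $\kappa_k(D)\ge2$, however. We therefore make the positive instances contain many disjoint strong dominating sets, which serve all sets $S$ at once.

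It is then natural to ask for the best approximation ratio. If $k\le n/2$ is part of the input, then it is NP-hard to distinguish $\kappa_k(D)=1$ from $\kappa_k(D)\ge n^{1/2-\varepsilon}$ (Theorem~\ref{thm:large}). The exponent is optimal, since there is an $O(\sqrt{n\log n})$-approximation (Corollary~\ref{cor:approx}). This follows from the bound
$$\kappa_k(D)\ge\frac{\kappa(D)}{13\sqrt{n\log n}},$$
which holds for all $k$ and is sharp up to a factor $O(\sqrt{\log n})$ when $\sqrt n\le k\le n/2$ (Theorem~\ref{thm:bound}). Its proof repeatedly merges the components of a dominating set, as Censor-Hillel, Ghaffari and Kuhn \cite{CGK} do in undirected graphs.

For the local parameter $\kappa_S(D)$, the optimal exponent is $1/2$ already for every fixed $|S|\ge2$ (Theorems~\ref{thm:local} and~\ref{thm:greedy}). For general digraphs this raises the logarithmic lower bound of \cite{SGZ} to $n^{1/2-\varepsilon}$. Here and in Theorem~\ref{thm:main} we use a grid of 2-linkage instances. This device is due to Guruswami et al.\ \cite{GKRSY}, and Cheriyan and Salavatipour \cite{CS} used 2-linkage gadgets to obtain $n^{1/3-\varepsilon}$-hardness for packing directed Steiner trees. We do not determine the best ratio for the global parameter with fixed $k$.

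We write $[m]=\{1,\dots,m\}$, and $\log$ has base 2. An {\em $\alpha$-approximation} of a parameter $f$ is a polynomial-time algorithm returning a number between $f/\alpha$ and $f$.

Section~\ref{sec:complexity} contains the hardness results and the algorithm for fixed $k$. Section~\ref{sec:bounds} compares $\kappa_k(D)$ with $\kappa(D)$, and Section~\ref{sec:open} describes what remains open.

\section{Algorithms and Complexity}\label{sec:complexity}

An instance $I=(G,s_1,t_1,s_2,t_2)$ of {\sc Directed 2-Linkage} consists of a digraph $G$ and four distinct vertices. It is {\em positive} if $G$ has vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$, and {\em negative} otherwise. Deciding whether $I$ is positive is NP-complete \cite{FHW}. We always assume that $G$ is strong. Indeed, we may add the arc $s_1t_2$, all arcs with head $s_1$ and all arcs with tail $t_2$, since no solution can use any of them.

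The proof of the main theorem needs three lemmas. A {\em backbone} of $D$ is a nonempty set $Z\subseteq V(D)$ such that $D[Z]$ is strong and every vertex outside $Z$ has both an out-neighbour and an in-neighbour in $Z$. Every superset of a backbone is a backbone.

\begin{lem}\label{lem:backbone}
If $D$ has $2\ell$ disjoint backbones, then $\kappa_k(D)\ge\ell$ for all $2\le k\le n$.
\end{lem}
\begin{pf}
After enlarging one of them, we may assume that the backbones partition $V(D)$. Denote them by $Z_{a,i}$, where $a\in[\ell]$ and $i\in\{0,1\}$. Give an arc from $Z_{a,i}$ to $Z_{b,j}$ the colour $b$ if $i=j$, and the colour $a$ otherwise.

The set $Z_a=Z_{a,0}\cup Z_{a,1}$ induces a strong subgraph, all of whose arcs have colour $a$. A vertex of $Z_{b,j}$ with $b\ne a$ has an arc to $Z_{a,j}$ and an arc from $Z_{a,1-j}$, and both have colour $a$. Hence, for any $S$, the arcs of colour $a$ in $D[Z_a\cup S]$ form a strong subgraph with vertex set $Z_a\cup S$. These $\ell$ subgraphs are internally disjoint.
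\end{pf}

A {\em network} is a digraph $D$ with two specified disjoint independent sets $X=\{x_1,\dots,x_q\}$ and $Y=\{y_1,\dots,y_q\}$. An {\em $(X,Y)$-path} is a path from $X$ to $Y$ with no internal vertex in $X\cup Y$, and $(Y,X)$-paths are defined likewise. The network is {\em blocked} if every $(X,Y)$-path shares an internal vertex with every $(Y,X)$-path. A {\em frame} is a sequence of disjoint vertex sets $Z_1,\dots,Z_q$ such that $x_c,y_c\in Z_c$ and $D[Z_c]$ is strong for each $c\in[q]$.

A strong subgraph meeting both $X$ and $Y$ contains an $(X,Y)$-path and a $(Y,X)$-path. This gives the following.

\begin{obs}\label{obs}
If a network $D$ is blocked and $S\subseteq X\cup Y$ meets both $X$ and $Y$, then $\kappa_S(D)\le1$.
\end{obs}

Given $I$ and $q$, define a network $\Gamma(I,q)$ as follows. Take $X$, $Y$ and disjoint copies $G^{i,j}$ of $G$ for $i,j\in[q]$. We call $i$ the {\em row} and $j$ the {\em column} of the copy, and write $v^{i,j}$ for its vertex corresponding to $v$. Add the arcs
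$$t_1^{i,j}s_1^{i,j+1}\quad(j<q)\qquad\mbox{and}\qquad t_2^{i,j}s_2^{i+1,j}\quad(i<q).$$
For each $c\in[q]$, also add all arcs from $X$ to $s_1^{c,1}$, from $t_1^{c,q}$ to $Y$, from $Y$ to $s_2^{1,c}$ and from $t_2^{q,c}$ to $X$. Since $G$ is strong, so is $\Gamma(I,q)$. Its order is at most $2q^2|V(G)|$.

\begin{lem}\label{lem:grid}
If $I$ is positive, then $\Gamma(I,q)-(X\cup Y)$ has $2q$ disjoint paths $P_1,Q_1,\dots,P_q,Q_q$, where $P_c$ goes from $s_1^{c,1}$ to $t_1^{c,q}$ and $Q_c$ goes from $s_2^{1,c}$ to $t_2^{q,c}$. If $I$ is negative, then $\Gamma(I,q)$ is blocked.
\end{lem}
\begin{pf}
Given a solution of $I$, form $P_c$ from the copies of its first path in row $c$, and $Q_c$ from the copies of its second path in column $c$.

Now suppose that an $(X,Y)$-path $P$ and a $(Y,X)$-path $Q$ share no internal vertex. We show that $I$ is positive. The indices of the copies visited by either path form a lattice path in $\mathbb Z^2$ with steps $(0,1)$ and $(1,0)$. Extend the lattice path of $P$ infinitely at both ends by steps $(0,1)$, and that of $Q$ by steps $(1,0)$. All added points lie outside $[q]^2$. A step $(0,1)$ enters a copy at $s_1$ and leaves a copy at $t_1$, while a step $(1,0)$ enters at $s_2$ and leaves at $t_2$.

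Each extended path meets each line $i+j=m$ exactly once. Let $f(m)$ be the row of $P$ minus the row of $Q$ on this line. Then $|f(m+1)-f(m)|\le1$, and $f(m)$ is positive as $m\to-\infty$ and negative as $m\to\infty$. If $f(m)=0$, then the common point is in $[q]^2$, because the rows of $P$ and the columns of $Q$ are in $[q]$. The two paths enter this copy at different vertices and leave it at different vertices, so $f(m-1)\ne0$ and $f(m+1)\ne0$.

It follows that $f$ takes the values $1,0,-1$ at three consecutive integers. In the copy corresponding to the middle one, $P$ goes from $s_1$ to $t_1$ and $Q$ goes from $s_2$ to $t_2$. Thus $I$ is positive.
\end{pf}

The next operation will turn a frame into a family of backbones. Take two copies $(D',X',Y')$ and $(D'',X'',Y'')$ of a network. For each $a\in[q]$, identify $y'_a$ and $x''_a$ into one vertex $m_a$. The {\em out-doubling at $c$} is obtained by then adding all missing arcs with head $m_c$. The {\em in-doubling at $c$} is obtained by adding instead all missing arcs with tail $m_c$. In both cases the specified sets of the new network are $X'$ and $Y''$.

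\begin{lem}\label{lem:double}
Every out-doubling and every in-doubling of a blocked network is blocked.
\end{lem}
\begin{pf}
Suppose that an $(X',Y'')$-path $P$ and a $(Y'',X')$-path $Q$ share no internal vertex. Both meet $M=\{m_1,\dots,m_q\}$, since every added arc is incident with $m_c$. Let $P'$ and $Q''$ be the initial segments of $P$ and $Q$ up to their first vertices in $M$. Let $P''$ and $Q'$ be their final segments from their last vertices in $M$. The vertices of $P'$ and $Q'$ lie in $D'$, and those of $P''$ and $Q''$ lie in $D''$.

In an out-doubling, a segment containing an added arc must end at $m_c$, so it is $P'$ or $Q''$. In an in-doubling it must start at $m_c$, so it is $P''$ or $Q'$. Since $m_c$ lies on at most one of $P$ and $Q$, at most one of the four segments contains an added arc. Hence either $P',Q'$ show that $D'$ is not blocked, or $P'',Q''$ show that $D''$ is not blocked. This is a contradiction.
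\end{pf}

We can now prove the conjecture of \cite{SGYZ}.

\begin{thm}\label{thm:main}
Let $k,\ell\ge2$ be fixed. For Eulerian digraphs $D$ of order $n$, it is NP-hard to distinguish between
$$\kappa_k(D)=1\qquad\mbox{and}\qquad \kappa_k(D)\ge\max\Big\{\ell,\frac{\log n}{48}\Big\}.$$
In particular, deciding whether $\kappa_k(D)\ge\ell$ is NP-complete, and $\kappa_k(D)$ has no $o(\log n)$-approximation unless P$=$NP.
\end{thm}
\begin{pf}
The decision problem is in NP, as one can list $\ell$ subgraphs for each of the $\binom nk$ sets $S$. For hardness, let $I$ be an instance of {\sc Directed 2-Linkage} of order $N$, and put $q=2\max\{k,\ell,\lceil\log N\rceil\}$. We construct $D$ in three steps.

First, replace each arc $uv$ of $\Gamma(I,q)$ by a {\em block} of $2q$ new vertices, each having an arc from $u$ and an arc to $v$. In every block, give each label $c\in[q]$ to exactly two vertices. Call the resulting strong network $D_0$.

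Second, starting from $D_0$, perform an out-doubling at $c$ and then an in-doubling at $c$, for $c=1,\dots,q$ in turn. Call the result $D_1$. The $4^q$ copies of $D_0$ in $D_1$ form a strong spanning subgraph $F$, and every arc of $F$ has exactly one end in a block.

Third, for each arc $uv$ of $D_1$, choose a path $R_{uv}$ from $v$ to $u$ in $F$. For each arc $ab$ of $R_{uv}$ do the following, where $B$ is the block containing $a$ or $b$: add a new vertex $z$, the arcs $az$ and $zb$, and a 2-cycle between $z$ and each vertex of $B\setminus\{a,b\}$. We say that $z$ is {\em attached} to $B$; it is not put into $B$. This completes $D$. Each arc $uv$ of $D_1$ forms a cycle with the arcs $az,zb$ introduced for $R_{uv}$. These cycles and the new 2-cycles partition $A(D)$. Since $D$ is strong, it is Eulerian.

As $q\le2^{q-1}$ and $N^2\le2^q$, we have
$$|V(D_0)|\le 2q^2N+2q(2q^2N)^2\le10q^5N^2\le2^{6q}.$$
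Thus $|V(D_1)|\le2^{8q}$ and $n\le|V(D_1)|^3\le2^{24q}$. For fixed $k$ and $\ell$ the construction therefore takes time polynomial in $N$. Moreover, $q/2\ge\max\{\ell,\frac1{48}\log n\}$.

Suppose that $I$ is positive. By Lemma~\ref{lem:grid}, $\Gamma(I,q)$ has disjoint cycles $x_cP_cy_cQ_cx_c$, $c\in[q]$. Routing each arc of the $c$th cycle through a block vertex labelled $c$ gives a frame $Z_1,\dots,Z_q$ of $D_0$. At each doubling, replace $Z_c$ by the union of its two copies. These copies meet in $m_c$, so we again have a frame. After the out-doubling at $c$, every vertex outside $Z_c$ has an out-neighbour in $Z_c$. After the in-doubling at $c$, every such vertex has an in-neighbour in $Z_c$. Each property persists under further doublings. So we end with $q$ disjoint backbones of $D_1$, and all block vertices in $Z_c$ have label $c$.

Add to $Z_c$ all other block vertices labelled $c$. The sets remain disjoint backbones of $D_1$. Every attached vertex lies in a 2-cycle with a vertex of each label, so they are also backbones of $D$. Lemma~\ref{lem:backbone} gives $\kappa_k(D)\ge q/2$.

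Suppose that $I$ is negative. Let $D_0^*$ be obtained from $\Gamma(I,q)$ by replacing each arc $uv$ by a complete digraph on $2q+n$ new vertices, each having an arc from $u$ and an arc to $v$. A path can enter this complete digraph only from $u$ and leave it only to $v$. Omitting the new vertices thus turns $(X,Y)$-paths and $(Y,X)$-paths of $D_0^*$ into such paths of $\Gamma(I,q)$. By Lemma~\ref{lem:grid}, $D_0^*$ is blocked. By Lemma~\ref{lem:double}, so is the network $D_1^*$ obtained from it by the same $2q$ doublings.

Now $D$ is a subgraph of $D_1^*$ with the same specified sets: place each block, together with its attached vertices, in the corresponding complete digraph. Hence $D$ is blocked. Observation~\ref{obs} with $S=\{x_1,\dots,x_{k-1},y_1\}$ gives $\kappa_k(D)\le1$, and equality holds as $D$ is strong.
\end{pf}

The set $S$ in this proof is explicit. Hence the proof also yields the local NP-completeness theorem of \cite{SGYZ} and its Eulerian version in \cite{SGZ}.

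The gap above is logarithmic because each backbone multiplies the order by a constant. When $k$ may grow with $n$, a different reduction gives a polynomial gap. Its encoding of truth assignments by paths is in the spirit of the forbidden pairs problem \cite{GMO}.

\begin{thm}\label{thm:large}
Fix an integer $r\ge2$ and $0<\varepsilon<1/r$. For digraphs $D$ of order $n$, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item[(i)] $\kappa_k(D)\ge n^{1/r-\varepsilon}$ for all $2\le k\le n$;
\item[(ii)] $\kappa_k(D)=1$ for all $k$ with $n^{1/r}\le k\le n-\frac12n^{2/r}$.
\end{enumerate}
In particular, if $k\le n/2$ is part of the input, then $\kappa_k(D)$ has no $n^{1/2-\varepsilon}$-approximation for any $\varepsilon>0$ unless P$=$NP.
\end{thm}
\begin{pf}
We reduce from {\sc Satisfiability}. Consider a formula with variables $u_1,\dots,u_p$ and $m\ge1$ nonempty clauses. Put $K=2(p+m)$, and let $q$ be an even positive integer, to be chosen later.

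For each $j\in[q]$ and each of the $2p$ literals $\lambda$, take a path $P_{j,\lambda}$ on $q$ new vertices. For $i<p$, add all four arcs from the last vertices of $P_{j,u_i},P_{j,\bar u_i}$ to the first vertices of $P_{j,u_{i+1}},P_{j,\bar u_{i+1}}$. The paths with index $j$ and these arcs form {\em lane $j$}. For each lane $j$ and each clause $C$, add a vertex $w_{j,C}$ with arcs to all vertices of the paths $P_{j,\lambda}$, $\lambda\in C$. Let $W$ be the set of these $qm$ vertices.

Add a set $Y=\{y_1,\dots,y_q\}$ and a set $X=\{x_1,x_2,\dots\}$ whose size makes the total order $n=(qK)^r$. The lanes have $2pq^2\le\frac12(qK)^2$ vertices in all, so $|X|\ge\frac12(qK)^2-q(m+1)\ge q$. In every lane $j$, add all arcs from $X$ to the first vertices of $P_{j,u_1},P_{j,\bar u_1}$, and from the last vertices of $P_{j,u_p},P_{j,\bar u_p}$ to $Y$. Finally, add all missing arcs with tail in $Y$, and all missing arcs with head in $X$ and tail outside $W$. The resulting digraph $D$ is strong.

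Suppose that the formula is satisfiable, and fix a satisfying assignment. For $c\in[q]$, let $Z_c$ consist of $x_c$, $y_c$, all vertices of $P_{c,\lambda}$ for every false literal $\lambda$, and the $c$th vertex of $P_{j,\lambda}$ for every $j\in[q]$ and every true literal $\lambda$. These sets are disjoint. The false literals give a path from $x_c$ to $y_c$ in $D[Z_c]$. Also, $y_c$ has an arc to every other vertex, and $x_c$ has an arc from every other vertex outside $W$. Hence $D[Z_c]$ is strong. Each $w_{j,C}$ has an out-neighbour in $Z_c$, because $C$ contains a true literal. So $Z_c$ is a backbone, and $\kappa_k(D)\ge q/2$ for all $k$ by Lemma~\ref{lem:backbone}.

Suppose that the formula is unsatisfiable, and let
$$W\cup\{x_1,y_1\}\subseteq S\subseteq W\cup X\cup Y.$$
Any strong subgraph $H$ containing $S$ contains an $(X,Y)$-path. This path avoids $W$, since all arcs into $W$ come from $Y$. It therefore runs through a single lane $j$ and contains exactly one of $P_{j,u_i},P_{j,\bar u_i}$ for each $i$. The assignment making the corresponding literals false falsifies some clause $C$. Then $H$ contains every out-neighbour of $w_{j,C}$, and none of these is in $S$. A second strong subgraph containing $S$ must also use one of them, so $\kappa_S(D)=1$. The size of $S$ can be any integer from $qm+2$ to $n-2pq^2$, and this covers the range in (ii).

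Choose $q=(2K)^{\lceil1/\varepsilon\rceil}$. The reduction is then polynomial, and $q/2=n^{1/r}/(2K)\ge n^{1/r-\varepsilon}$. The last assertion follows by taking $r=2$ and $k=n/2$, since $\varepsilon$ can be arbitrarily small.
\end{pf}

For the local parameter, two vertices suffice for the same gap.

\begin{thm}\label{thm:local}
Fix $k\ge2$ and $0<\varepsilon<1/2$. Given a digraph $D$ of order $n$ and a $k$-set $S\subseteq V(D)$, it is NP-hard to distinguish $\kappa_S(D)=1$ from $\kappa_S(D)\ge n^{1/2-\varepsilon}$.
\end{thm}
\begin{pf}
Let $I$ be an instance of {\sc Directed 2-Linkage} of order $N$. Put $q=\max\{k,(2N)^{\lceil1/\varepsilon\rceil}\}$, $D=\Gamma(I,q)$ and $S=\{x_1,\dots,x_{k-1},y_1\}$. Then $n\le 2q^2N\le q^{2+\varepsilon}$, so $q\ge n^{1/2-\varepsilon}$.

If $I$ is negative, then $\kappa_S(D)=1$ by Lemma~\ref{lem:grid} and Observation~\ref{obs}. If $I$ is positive, take the paths of Lemma~\ref{lem:grid}. For each $c\in[q]$, the paths $P_c,Q_c$ and all arcs between their ends and $S$ form a strong subgraph containing $S$. These $q$ subgraphs are internally disjoint.
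\end{pf}

The familiar method of repeatedly choosing short paths (see, e.g., \cite{GKRSY}) shows that this exponent is optimal.

\begin{thm}\label{thm:greedy}
For fixed $k\ge2$, both $\kappa_S(D)$ with $|S|=k$ and $\kappa_k(D)$ have $O(\sqrt n)$-approximations.
\end{thm}
\begin{pf}
It suffices to treat one set $S=\{v_1,\dots,v_k\}$. Put $v_{k+1}=v_1$. Call the vertices outside $S$ and the arcs of $D[S]$ {\em elements}; there are at most $\nu=n+k^2$ of them. Strong subgraphs containing $S$ are internally disjoint exactly when no two share an element. For each $i\in[k]$, use a maximum flow to find a largest family of element-disjoint paths from $v_i$ to $v_{i+1}$. Let $\mu$ be the smallest size of these families. Then $\kappa_S(D)\le\mu$, and we may assume that $\mu\ge1$.

Choose strong subgraphs one at a time. While at most $\mu/2$ elements have been used, each family has at least $\mu/2$ paths avoiding them, and one of these has at most $2\nu/\mu$ elements. Taking one such path from each family gives a further strong subgraph containing $S$, with at most $2k\nu/\mu$ elements. So the number of subgraphs found is at least
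$$\max\Big\{1,\frac{\mu^2}{4k\nu}\Big\}\ge\frac{\mu}{2\sqrt{k\nu}}\ge\frac{\kappa_S(D)}{2\sqrt{k\nu}},$$
as required.
\end{pf}

\section{Nearly Sharp Bounds}\label{sec:bounds}

To match Theorem~\ref{thm:large}, we need a lower bound on $\kappa_k(D)$ that does not deteriorate as $k$ grows. It will follow from the existence of small backbones.

\begin{lem}\label{lem:small}
Let $D$ have order $n$, let $d\ge1$ and let $W\subseteq V(D)$. Suppose that $D[W]$ is $d$-strong and that every vertex of $D$ has at least $d$ out-neighbours and at least $d$ in-neighbours in $W$. Then $W$ contains a backbone of $D$ of size at most $10(n/d)\log n$.
\end{lem}
\begin{pf}
Consider the $2n$ sets $N^+(v)\cap W$ and $N^-(v)\cap W$, $v\in V(D)$. In any subfamily, some vertex belongs to at least a $d/n$ fraction of the sets. Choosing such vertices greedily, we find $Z_0\subseteq W$ meeting all $2n$ sets, with
$$|Z_0|\le\frac nd\ln(2n)+1\le\frac nd(\log n+2).$$

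Let $Z_0\subseteq Z\subseteq W$, and suppose that $D[Z]$ has $t\ge2$ terminal strong components $C_1,\dots,C_t$. We claim that adding at most $n/d+t$ vertices of $W$ reduces their number to at most $t/2$. Each $v\in W$ has an out-neighbour in $Z$, and so reaches some $C_i$ in $D[Z\cup\{v\}]$. Choose one such $i$ and put $v$ into $U_i$. This partitions $W$ into sets $U_1,\dots,U_t$ with $C_i\subseteq U_i$.

Fix $v_i\in C_i$, and let $R_i$ be a shortest path in $D[W]$ from $v_i$ to $W\setminus U_i$, say of length $\rho$. For $0<j<\rho$, the vertices at distance $j$ from $v_i$ in $D[W]$ lie in $U_i$ and separate $v_i$ from the end of $R_i$. There are thus at least $d$ of them, and so $R_i$ has at most $|U_i|/d$ internal vertices. Adding the vertices of $R_1,\dots,R_t$ enlarges $Z$ by at most $n/d+t$. In the new induced subgraph, every vertex reaches some $C_i$, and every $C_i$ reaches some other $C_j$. Each terminal component therefore contains at least two of the old ones. This proves the claim.

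Every terminal component of $D[Z_0]$ has at least two vertices, so there are at most $|Z_0|/2\le n/2$ of them. Applying the claim at most $\log n-1$ times, we obtain $Z^+\supseteq Z_0$ such that $D[Z^+]$ has a unique terminal component and
$$|Z^+\setminus Z_0|\le\frac nd(\log n-1)+|Z_0|.$$
By reversing all arcs, we similarly obtain $Z^-\supseteq Z_0$, with the same size bound, such that $D[Z^-]$ has a unique initial component. Join a vertex of the former component to a vertex of the latter by a shortest path $R$ in $D[W]$. As above, $R$ has at most $n/d$ internal vertices.

Let $Z=Z^+\cup Z^-\cup V(R)$. Then $Z_0$ lies in one strong component of $D[Z]$. Every vertex of $D$ has an out-neighbour and an in-neighbour in $Z_0$, so $Z$ is a backbone. Finally,
$$|Z|\le3|Z_0|+\frac nd(2\log n-1)\le\frac nd(5\log n+5)\le\frac{10n\log n}{d},$$
since $n\ge2$.
\end{pf}

\begin{thm}\label{thm:bound}
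Let $D$ be a strong digraph of order $n$ and let $2\le k\le n$. Then
$$\kappa_k(D)\ge\max\Big\{1,\frac{\kappa(D)^2}{160\,n\log n}\Big\}\ge\frac{\kappa(D)}{13\sqrt{n\log n}}.$$
On the other hand, for infinitely many $n$ there is a digraph $D$ of order $n$ with $\kappa(D)\ge\sqrt n/6$ and $\kappa_k(D)=1$ for all $\sqrt n\le k\le n/2$.
\end{thm}
\begin{pf}
Write $\kappa=\kappa(D)$ and $d=\lceil\kappa/2\rceil$, and choose disjoint backbones one at a time. While their union has at most $\kappa/2$ vertices, its complement $W$ satisfies the hypotheses of Lemma~\ref{lem:small}. So there is a further backbone, of size at most $20n\log n/\kappa$. We obtain more than $\kappa^2/(40n\log n)$ backbones in this way. By Lemma~\ref{lem:backbone}, $\kappa_k(D)\ge\max\{1,\lfloor x\rfloor\}$, where $x=\kappa^2/(80n\log n)$. The stated bounds follow from $\max\{1,\lfloor x\rfloor\}\ge\max\{1,x/2\}\ge\sqrt{x/2}$.

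For the examples, apply the construction of Theorem~\ref{thm:large} to the unsatisfiable formula $(u_1)\wedge(\bar u_1)$, with $r=2$ and any even $q$. Then $n=36q^2$ and $\kappa_k(D)=1$ for $\sqrt n\le k\le n/2$. Delete fewer than $q$ vertices. Some $x\in X$, some $y\in Y$ and a whole lane survive, so $x$ still reaches $y$. The vertex $y$ has an arc to every other vertex. Every remaining vertex reaches $x$, since each vertex of $W$ keeps an out-neighbour in its lane. Hence $\kappa(D)\ge q=\sqrt n/6$.
\end{pf}

\begin{cor}\label{cor:approx}
If $k$ is part of the input and $2\le k\le n/2$, then $\kappa_k(D)$ has a $26\sqrt{n\log n}$-approximation.
\end{cor}
\begin{pf}
We may assume that $D$ is strong. Sun and Gutin (see \cite{SGsurvey}) showed that $\kappa_k(D)\le\kappa(D)$ whenever $n\ge\kappa(D)+k$. Indeed, one can choose $S$ to avoid a minimum separator and contain two vertices that it separates. If $n<\kappa(D)+k$, then $\kappa(D)>n/2$, while $\kappa_k(D)\le\delta^+(D)\le n-1$. In both cases $\kappa_k(D)\le2\kappa(D)$. By Theorem~\ref{thm:bound}, it suffices to compute $\kappa(D)$ and return $\lceil\kappa(D)/(13\sqrt{n\log n})\rceil$.
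\end{pf}

\section{Open Problems}\label{sec:open}

The approximation exponent is $1/2$ for $\kappa_S(D)$ with $|S|$ fixed, and for $\kappa_k(D)$ with $k\le n/2$ in the input. For $\kappa_k(D)$ with fixed $k$, Theorems~\ref{thm:main} and~\ref{thm:greedy} place the best ratio between $\Omega(\log n)$ and $O(\sqrt n)$, assuming P$\ne$NP. We were unable to close this gap. Is there, for each $k$, a constant $c_k>0$ such that $\kappa_k(D)\ge c_k\kappa(D)/\log n$ for all digraphs $D$? A positive answer would make the gap in Theorem~\ref{thm:main} optimal up to a constant factor. It would also imply that connectivity $C\log n$, for some constant $C$, forces a cycle through any two vertices. We also leave open the best ratio for $k>n/2$, in particular for $k=n$, where the task is to pack arc-disjoint strong spanning subgraphs.

\begin{thebibliography}{99}

\bibitem{BG} J. Bang-Jensen and G. Gutin, {\em Digraphs: Theory, Algorithms and Applications}, 2nd Edition, Springer, London, 2009.

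\bibitem{CGK} K. Censor-Hillel, M. Ghaffari and F. Kuhn, A new perspective on vertex connectivity, Proc. SODA 2014; arXiv:1304.4553.

\bibitem{CS} J. Cheriyan and M. Salavatipour, Hardness and approximation results for packing Steiner trees, Algorithmica 45, 2006, 21--43.

\bibitem{FHW} S. Fortune, J. Hopcroft and J. Wyllie, The directed subgraph homeomorphism problem, Theoret. Comput. Sci. 10, 1980, 111--121.

\bibitem{GMO} H. N. Gabow, S. N. Maheshwari and L. J. Osterweil, On two problems in the generation of program test paths, IEEE Trans. Software Eng. 2, 1976, 227--231.

\bibitem{GKRSY} V. Guruswami, S. Khanna, R. Rajaraman, B. Shepherd and M. Yannakakis, Near-optimal hardness results and approximation algorithms for edge-disjoint paths and related problems, J. Comput. System Sci. 67, 2003, 473--496.

\bibitem{Hager} M. Hager, Pendant tree-connectivity, J. Combin. Theory Ser. B 38, 1985, 179--189.

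\bibitem{Sun} Y. Sun, Steiner type packing problems in digraphs: a survey, arXiv:2206.12092.

\bibitem{SGsurvey} Y. Sun and G. Gutin, Strong subgraph connectivity of digraphs: a survey, arXiv:1808.02740.

\bibitem{SGYZ} Y. Sun, G. Gutin, A. Yeo and X. Zhang, Strong subgraph $k$-connectivity, J. Graph Theory 92, 2019, 5--18; arXiv:1803.00284.

\bibitem{SGZ} Y. Sun, G. Gutin and X. Zhang, Packing strong subgraph in digraphs, Discrete Optim. 46, 2022, Article 100745.

\bibitem{Thom} C. Thomassen, Highly connected non-2-linked digraphs, Combinatorica 11, 1991, 393--395.

\end{thebibliography}

\end{document}
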